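\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\uep}{u_{\ep}}
\newcommand{\cep}{c_{\ep}}
\newcommand{\Cep}{C_{\ep}}
\newcommand{\roep}{\rho_{\ep}}
\newcommand{\rep}{r_{\ep}}
\newcommand{\tetep}{\theta_{\ep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the optimal decay-error estimates for a
singularly perturbed degenerate Kirchhoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino proved optimal decay-error estimates for the
difference between the solution $\uep$ of a damped degenerate Kirchhoff
equation with small mass $\ep$ and the solution $u$ of its parabolic
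limit. Their proof rests on earlier error estimates, on sharp estimates
for Fourier components, and on a separate linear theory.

We prove their theorem without these three tools, starting only from
the existence of the solutions and the standard decay of $\uep$. We work
with the unknown $\uep+\ep\uep'-u$, which solves a first order equation.
One Gronwall inequality gives the basic estimate, and one energy
identity gives the higher order ones. The operator need not have
eigenvalues.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35B25, 35L70, 35L80.
\end{abstract}

\section{Introduction}

Throughout the paper $A$ is a nonnegative self-adjoint operator on a
real Hilbert space $H$, whose norm and scalar product are written
$|\cdot|$ and $\langle\cdot,\cdot\rangle$. Given $\gamma\geq1$ and a
small $\ep>0$, we compare the solution of the hyperbolic problem
\begin{equation}\label{hyp}
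\ep\uep''+\uep'+|A^{1/2}\uep|^{2\gamma}A\uep=0,
\qquad \uep(0)=u_0,\quad \uep'(0)=u_1,
\end{equation}
with the solution of the parabolic problem
\begin{equation}\label{par}
u'+|A^{1/2}u|^{2\gamma}Au=0,\qquad u(0)=u_0 .
\end{equation}
If $(u_0,u_1)\in D(A)\times D(A^{1/2})$ and $A^{1/2}u_0\neq0$, both
solutions are global and unique \cite{ny,k-par}. For coercive $A$, the
literature contains three kinds of estimates.
\begin{itemize}
\item[(A)] \emph{Decay estimates.} Each solution has size
$(1+t)^{-1/(2\gamma)}$, uniformly in $\ep$ \cite{k-decay}.
\item[(B)] \emph{Error estimates.} For more regular data, $\uep-u$ has
size $\ep$, uniformly in $t$ \cite{error}.
\item[(C)] \emph{Decay-error estimates.} These have the form
$|\uep-u|^2\leq K\ep^2(1+t)^{-\delta/\gamma}$. Ghisi and Gobbino
obtained $\delta>1$ for a special class of data in \cite{de1}. In
\cite{main} they treated the case where the lowest frequency $\nu$ of
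$u_1$ does not exceed the lowest frequency $\mu$ of $u_0$, and found the
optimal exponent $\delta=\nu/\mu$.
\end{itemize}

Our subject is the main theorem of \cite{main}. The only proof known to
us is the original one. Besides (A), it uses the error estimates (B),
the estimates on Fourier components of \cite[Theorem~3.1]{limits}, and
the weighted linear estimates of \cite[Proposition~3.5]{de1}. The proof
below uses none of these three results.

We keep from \cite{main} the division into a nonlinear and a linear
part, the exponential weight with its two-sided bounds, and the estimate
for the difference of the coefficients. We also keep the monotonicity
inequality, which goes back to \cite{error}. The simplification comes
from the following changes.
\begin{itemize}
\item We estimate $z=\uep+\ep\uep'-u$ instead of $\uep-u$. The equation
for $z$ contains no second derivative and no corrector, and no previous
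error estimate is needed. This combination is not new: it appears in the
modulated energy used by Brenier, Natalini and Puel \cite{bnp} for a
relaxation of the Navier--Stokes equations (see also \cite{hachicha}).
\item We bound the weight by completing a square in the derivative of
the classical functional $|y|^2+2\ep\langle y,y'\rangle$. Weighted
versions of this functional appear in \cite{limits}.
\item We treat all levels of regularity by induction with a single
energy, and recover the error and its derivative at the end from an
equation of the form $\ep x'+x=h$.
\end{itemize}

Section~\ref{sec:st} contains the theorem and an informal account of the
argument. Section~\ref{sec:pf} contains the proof.

\section{Statements}\label{sec:st}

\subsection{Notation and statements}

The boundary layer is described by Lions' corrector
\[
\tetep(t):=\ep(1-e^{-t/\ep})\bigl(u_1+|A^{1/2}u_0|^{2\gamma}Au_0\bigr),
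\]
which satisfies $\ep\tetep''+\tetep'=0$ and
$\tetep'(0)=\uep'(0)-u'(0)$. The two remainders are
\[
\roep:=\uep-u,\qquad \rep:=\roep-\tetep .
\]
Let $E$ be the spectral resolution of $A$, and let $H_J$ be the range of
$E(J)$. Given $0<\nu\leq\mu$, our hypothesis on the data is
\begin{equation}\label{data}
u_0,u_1\in H_{[\nu,+\infty)},\qquad E([\nu,\mu])u_0\neq0 .
\end{equation}

\begin{thm}[Decay-error estimates]\label{thm:main}
Let $\gamma\geq1$ and $0<\nu\leq\mu$, assume \eqref{data}, and set
$\delta:=\nu/\mu$. In each of the following cases there are $\ep_1>0$
and $K$ such that the stated inequalities hold for all
$\ep\in(0,\ep_1)$ and all $t\geq0$.
\begin{enumerate}
\item[(1)] If $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$, then
\begin{gather*}
|\roep(t)|^2+|A^{1/2}\roep(t)|^2+\ep(1+t)|\rep'(t)|^2
\leq K\ep^2(1+t)^{-\delta/\gamma},\\
\int_0^t(1+s)^{2\delta/\gamma}\Bigl((1+s)|\rep'(s)|^2
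+\frac{|A^{1/2}\roep(s)|^2}{1+s}\Bigr)ds
\leq K\ep^2(1+t)^{\delta/\gamma}.
\end{gather*}
\item[(2)] If $(u_0,u_1)\in D(A^2)\times D(A)$, then
\begin{gather*}
|A\roep(t)|^2+(1+t)^2|\rep'(t)|^2
\leq K\ep^2(1+t)^{-\delta/\gamma},\\
\int_0^t(1+s)^{2\delta/\gamma}\Bigl((1+s)|A^{1/2}\rep'(s)|^2
+\frac{|A\roep(s)|^2}{1+s}\Bigr)ds
\leq K\ep^2(1+t)^{\delta/\gamma}.
\end{gather*}
\end{enumerate}
\end{thm}

\begin{rmk}
The $(\mu,\nu)$-assumption of \cite{main} requires $u_0=v_0+w_0$ and
$u_1=v_1+w_1$, where $v_0$ and $v_1$ are eigenvectors with eigenvalues
$\mu$ and $\nu$, $w_0\in H_{(\mu,+\infty)}$ and
$w_1\in H_{(\nu,+\infty)}$. For $\nu\leq\mu$ it implies \eqref{data},
because $E([\nu,\mu])u_0=v_0$. Thus Theorem~\ref{thm:main} contains
\cite[Theorem~2.2]{main}. The sharpness of $\delta$ is a separate
theorem of that paper, which we do not revisit.
\end{rmk}

\begin{rmk}
The proof gives slightly more. In the two integrals one can replace
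$A^{1/2}\roep$ by $A\roep$, and $A\roep$ by $A^{3/2}\roep$,
respectively; see \eqref{ladder}.
\end{rmk}

\subsection{Heuristics}

This subsection is not used in the proof. Let $\cep$ and $c$ denote the
nonlinear coefficients in \eqref{hyp} and \eqref{par}, and let $\Cep$
and $C$ be their primitives. The function $z=\uep+\ep\uep'-u$ has size
$\ep$ at $t=0$, and $z'=-(\cep A\uep-cAu)$. If $z$ were equal to
$\roep$, monotonicity would give
$|z|^2\leq K\ep^2e^{-\nu(C+\Cep)}$.

Both solutions have a component with frequencies at most $\mu$, so they
cannot decay faster than $e^{-\mu C}$ and $e^{-\mu\Cep}$. Their known
decay then forces these exponentials to be at most of order
$(1+t)^{-1/(2\gamma)}$. Raising to the power $\nu/\mu$ produces the
exponent $\delta$. The discrepancy $z-\roep=\ep\uep'$ is harmless,
because $\uep'$ is controlled by the dissipation in the usual energy.

\section{Proofs}\label{sec:pf}

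Let $m=1$ in case (1) and $m=2$ in case (2), so that
\[
(u_0,u_1)\in D(A^{1+m/2})\times D(A^{m/2}).
\]
By uniqueness, both solutions stay in $H_{[\nu,+\infty)}$. We restrict
$A$ to this subspace, and so assume $A\geq\nu$. We write
\begin{gather*}
\tau:=1+t,\qquad \alpha:=\delta/\gamma\in(0,1],\qquad
|x|_j:=|A^{j/2}x|,\qquad
\langle x,y\rangle_j:=\langle A^{j/2}x,A^{j/2}y\rangle,\\
c:=|u|_1^{2\gamma},\qquad \cep:=|\uep|_1^{2\gamma},\qquad
C(t):=\int_0^tc,\qquad \Cep(t):=\int_0^t\cep .
\end{gather*}
Inside an integral, $\tau$ is one plus the integration variable. The
notation $X\lesssim Y$ means $X\leq KY$, and $X\asymp Y$ means
$X\lesssim Y\lesssim X$. Here $K$ is independent of $t$ and of $\ep$,
which is always taken small enough. The inequality $|x|_i\lesssim|x|_j$
for $i\leq j$ is used without mention.

We drop the index from $\roep$ and $\rep$, and set
\[
z:=\rho+\ep\uep',\qquad f:=(\cep-c)Au,\qquad
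F:=\cep A\uep-cAu=\cep A\rho+f .
\]
Subtracting \eqref{par} from \eqref{hyp} gives
\begin{equation}\label{z}
z'=-F,\qquad z(0)=\ep u_1 .
\end{equation}

\paragraph{Regularity.}
Once $c$ and $\cep$ are regarded as given coefficients, all our
equations are linear and commute with the projections $E([\nu,n])$. The
proof of \eqref{diss} and the computations of
Section~\ref{sec:lin} use only these linear equations, bounds on the
coefficients, and upper bounds on norms. They are to be performed on the
projected functions, for which $A$ is bounded and every differentiation
is legitimate. Projections do not increase norms, so the constants are
independent of $n$. Monotone convergence as $n\to\infty$ then gives the
stated estimates.

\subsection{Previous results}

We quote the following background result. Part (a) is in \cite{k-par}.
In part (b), existence is due to Nishihara and Yamada \cite{ny}, and the
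estimates to Ghisi and Gobbino \cite{k-decay}; this formulation is in
\cite[Theorem~B]{de1}.

\begin{thmbibl}\label{thm:A}
Let $A\geq\nu>0$, $\gamma\geq1$, $(u_0,u_1)\in D(A)\times D(A^{1/2})$
and $u_0\neq0$.
\begin{enumerate}
\item[(a)] Problem \eqref{par} has a unique solution in
$C^1([0,\infty);H)\cap C^0([0,\infty);D(A))$.
\item[(b)] For small $\ep$, problem \eqref{hyp} has a unique solution in
\[
C^2([0,\infty);H)\cap C^1([0,\infty);D(A^{1/2}))\cap C^0([0,\infty);D(A)),
\]
and
\begin{equation}\label{known}
|\uep|_1\asymp|\uep|_2\asymp\tau^{-1/(2\gamma)},\qquad
|\uep'|\lesssim\tau^{-1-1/(2\gamma)} .
\end{equation}
\end{enumerate}
\end{thmbibl}

Since $u'+cAu=0$, we have $u(t)=e^{-C(t)A}u_0$, as in \cite{k-par}.

\subsection{Preliminary estimates}

The first lemma collects routine consequences of Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:basic}
Set $d:=|\uep'|_m+|u'|_{m+1}$. Then
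\begin{gather}
|\uep|\asymp|u|_j\asymp\tau^{-1/(2\gamma)}\qquad(0\leq j\leq m+2),
\label{size}\\
c\asymp\cep\asymp\tau^{-1},\qquad |c'|+|\cep'|\lesssim\tau^{-2},
\label{coef}\\
|f|_m\lesssim\tau^{-1}|\rho|,\label{f}\\
\int_0^\infty\tau d^2\lesssim1.\label{diss}
\end{gather}
\end{lemma}

\begin{proof}
The claims on $\uep$ and $\cep$ follow from \eqref{known}, since
$|\uep|_1^2\leq|\uep|\,|\uep|_2$ and
$\cep'=2\gamma|\uep|_1^{2\gamma-2}\langle A\uep,\uep'\rangle$.

For $u$, apply Chebyshev's integral inequality, with respect to the
spectral measure of $u_0$, to the nondecreasing function $\lambda^j$ and
the nonincreasing function $e^{-2C(t)\lambda}$. It gives
$|u|_j\,|u_0|\leq|u_0|_j\,|u|$, hence $|u|_j\asymp|u|$ for $j\leq m+2$.
Therefore $(1/c)'=2\gamma|u|_2^2/|u|_1^2\asymp1$, which completes the
proof of \eqref{size} and \eqref{coef}.

By the mean value theorem,
\[
|\cep-c|\leq\gamma\max\{|\uep|_1,|u|_1\}^{2\gamma-2}\,
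|\langle A(\uep+u),\rho\rangle|\lesssim\tau^{-1+1/(2\gamma)}|\rho| .
\]
Multiplying by $|u|_{m+2}$ gives \eqref{f}.

Finally, the equations yield
\[
\Bigl(\frac{\ep}{\cep}|\uep'|_m^2+|\uep|_{m+1}^2\Bigr)'
=-\Bigl(2+\ep\frac{\cep'}{\cep}\Bigr)\frac{|\uep'|_m^2}{\cep},
\qquad
\bigl(|u|_{m+2}^2\bigr)'=-\frac{2}{c}\,|u'|_{m+1}^2 .
\]
Both energies are initially bounded uniformly in $\ep$. Integrating and
using \eqref{coef}, we get \eqref{diss}.
\end{proof}

The next lemma is the only place where the second condition in
\eqref{data} matters, apart from ensuring $u_0\neq0$.

\begin{lemma}\label{lem:W}
The weight $W:=e^{\nu(C+\Cep)}$ satisfies
$\tau^\alpha\lesssim W\lesssim\tau$.
\end{lemma}

\begin{proof}
Let $P:=E([\nu,\mu])$. Since $\gamma\geq1$, it suffices to prove that
\begin{equation}\label{clock}
e^{-2\mu B}\lesssim\tau^{-1/\gamma}\lesssim e^{-2\nu B}
\qquad\text{for }B=C\text{ and for }B=\Cep .
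\end{equation}
For $B=C$, this follows from \eqref{size} and
$e^{-\mu C}|Pu_0|\leq|u|\leq e^{-\nu C}|u_0|$.

For $B=\Cep$, let $y$ be either $P\uep$ or $\uep$. Then
$\ep y''+y'+\cep Ay=0$, so
\[
Q:=|y|^2+2\ep\langle y,y'\rangle
\qquad\text{satisfies}\qquad
Q'=2\ep|y'|^2-2\cep|y|_1^2 .
\]
In both cases $Q(0)\asymp1$ for small $\ep$, and
$Q\lesssim\tau^{-1/\gamma}$.

Take $y=P\uep$, so that $|y|_1^2\leq\mu|y|^2$. Put
$b:=2\mu\cep+8\ep\mu^2\cep^2$. For small $\ep$ we have $b\leq4\mu\cep$,
hence
\[
Q'+bQ\geq2\ep\Bigl|y'+\frac b2\,y\Bigr|^2
+\Bigl(b-2\mu\cep-\frac{\ep b^2}{2}\Bigr)|y|^2\geq0 .
\]
As $\int_0^\infty\cep^2\lesssim1$, it follows that
$Q\gtrsim e^{-2\mu\Cep}$. This is the first half of \eqref{clock}.

Now take $y=\uep$, so that $|y|_1^2\geq\nu|y|^2$. Here
$|y'|\lesssim|y|/\tau$, and so $Q\asymp|y|^2\asymp\tau^{-1/\gamma}$ for
small $\ep$. Thus
\[
Q'+2\nu\cep Q\leq2\ep|y'|^2+4\ep\nu\cep\langle y,y'\rangle
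\lesssim\tau^{-2}Q .
\]
It follows that $Q\lesssim e^{-2\nu\Cep}$, which is the second half.
\end{proof}

\begin{lemma}\label{lem:av}
Let $0\leq p\leq3$ and $0<\ep\leq1/6$. If $x\in C^1([0,\infty);H)$
satisfies $\ep x'+x=h$ and $x(0)=0$, then
\[
\ep\tau^p|x|^2+\frac12\int_0^t\tau^p|x|^2\leq\int_0^t\tau^p|h|^2,
\qquad
\sup_{t\geq0}\tau^p|x|^2\leq2\sup_{t\geq0}\tau^p|h|^2 .
\]
\end{lemma}

\begin{proof}
We have $\ep(|x|^2)'\leq-|x|^2+|h|^2$ and $\ep p\leq1/2$. Hence
$Y:=\tau^p|x|^2$ satisfies $\ep Y'+Y/2\leq\tau^p|h|^2$ and $Y(0)=0$.
Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Nonlinear core}

We show that
\begin{equation}\label{core}
|\rho|^2\lesssim\ep^2\tau^{-\alpha}.
\end{equation}
Let $a:=c+\cep\asymp\tau^{-1}$. By \eqref{z},
\[
(|z|^2)'=-2\langle F,\rho\rangle-2\ep\langle F,\uep'\rangle .
\]
The identity $2F=aA\rho+(\cep-c)A(\uep+u)$ gives the monotonicity
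inequality
\[
2\langle F,\rho\rangle
=a|\rho|_1^2+(\cep-c)\bigl(|\uep|_1^2-|u|_1^2\bigr)\geq a|\rho|_1^2 .
\]
From $F=\cep A\rho+f$, \eqref{f} and Young's inequality we get
\[
2\ep|\langle F,\uep'\rangle|\leq K\ep\tau^{-1}|\rho|_1|\uep'|_1
\leq a\tau^{-1}|\rho|_1^2+K\ep^2|\uep'|_1^2 .
\]
Moreover,
\[
|\rho|_1^2\geq\nu|z-\ep\uep'|^2
\geq\nu(1-\tau^{-1})|z|^2-\nu\tau\ep^2|\uep'|^2 .
\]
Together, these three inequalities give
\[
(|z|^2)'\leq-\nu a(1-\tau^{-1})^2|z|^2+K\ep^2|\uep'|_1^2 .
\]
Since $W'=\nu aW$ and $W\lesssim\tau$, we conclude that
\[
(W|z|^2)'\lesssim\tau^{-2}\,W|z|^2+\ep^2\tau|\uep'|_1^2 .
\]
Gronwall's lemma, \eqref{diss} and $z(0)=\ep u_1$ yield
$W|z|^2\lesssim\ep^2$. Now \eqref{core} follows from
$W\gtrsim\tau^\alpha$ and $|\rho|\leq|z|+K\ep\tau^{-1}$.

\subsubsection{Linear conclusion}\label{sec:lin}

By \eqref{f} and \eqref{core}, and by \eqref{diss} together with
$2\alpha-1\leq1$, we have
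\begin{equation}\label{source}
\tau^2|f|_m^2\lesssim\ep^2\tau^{-\alpha},\qquad
\int_0^t\tau^{2\alpha-1}\bigl(\tau^2|f|_m^2+\ep^2d^2\bigr)
\lesssim\ep^2\tau^\alpha .
\end{equation}
From now on $f$ is just a forcing term satisfying \eqref{source}.

\paragraph{\textmd{\emph{Energy estimate.}}}
Set
\[
G_j:=|z|_j^2+\ep\cep|\rho|_{j+1}^2,\qquad
I_j(t):=\int_0^t\tau^{2\alpha-1}|\rho|_j^2 ,
\]
and let $0\leq j\leq m$. We differentiate $G_j$ using
$z'=-\cep A\rho-f$ and $z=\rho+\ep\rho'+\ep u'$. The two terms
containing $\rho'$ cancel, and we are left with
\[
G_j'=-(2\cep-\ep\cep')|\rho|_{j+1}^2
-2\ep\cep\langle\rho,u'\rangle_{j+1}-2\langle f,z\rangle_j .
\]
The last two terms are at most
\[
\cep|\rho|_{j+1}^2+\ep^2\cep|u'|_{j+1}^2+\tau|f|_j^2+\tau^{-1}|z|_j^2 .
\]
We also have $|z|_j\lesssim|\rho|_j+\ep d$, and
$\ep|\cep'|+2\alpha\ep\cep\leq\cep/2$ for small $\ep$. Therefore
\[
(\tau^{2\alpha}G_j)'+\tfrac12\tau^{2\alpha}\cep|\rho|_{j+1}^2
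\lesssim\tau^{2\alpha-1}\bigl(|\rho|_j^2+\tau^2|f|_m^2+\ep^2d^2\bigr).
\]
Integrating, with $G_j(0)=\ep^2|u_1|_j^2$ and \eqref{source}, we obtain
\[
\tau^{2\alpha}G_j+I_{j+1}\lesssim I_j+\ep^2\tau^\alpha .
\]
By \eqref{core}, $I_0\lesssim\ep^2\tau^\alpha$. Induction on $j$ gives
\begin{equation}\label{ladder}
|z|_m^2\lesssim\ep^2\tau^{-\alpha},\qquad
\int_0^t\tau^{2\alpha-1}|\rho|_{m+1}^2\lesssim\ep^2\tau^\alpha .
\end{equation}

\paragraph{\textmd{\emph{Estimate of $\rho$.}}}
We have $\ep\rho'+\rho=z-\ep u'$ and $\rho(0)=0$, while
$|u'|_m=c|u|_{m+2}\lesssim\tau^{-1}$. The second inequality of
Lemma~\ref{lem:av}, with $x=A^{m/2}\rho$ and $p=\alpha$, gives
\begin{equation}\label{rho}
|\rho|_m^2\lesssim\ep^2\tau^{-\alpha}.
\end{equation}

\paragraph{\textmd{\emph{Estimate of $r'$.}}}
By the properties of the corrector, $r'(0)=0$ and
\[
\ep r''+r'=\ep\rho''+\rho'=-\cep A\rho-f-\ep u''=:h .
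\]
Since $u''=(c'/c)u'-cAu'$, for $0\leq i\leq m-1$ we have
\[
\tau^2|h|_i^2\lesssim|\rho|_{i+2}^2+\tau^2|f|_m^2+\ep^2|u'|_{i+2}^2 .
\]
Take $i=m-1$. Then \eqref{source} and \eqref{ladder} give
$\int_0^t\tau^{2\alpha+1}|h|_{m-1}^2\lesssim\ep^2\tau^\alpha$. The first
inequality of Lemma~\ref{lem:av}, with $x=A^{(m-1)/2}r'$ and
$p=2\alpha+1$, yields
\begin{equation}\label{r1}
\ep\tau^{2\alpha+1}|r'|_{m-1}^2
+\int_0^t\tau^{2\alpha+1}|r'|_{m-1}^2\lesssim\ep^2\tau^\alpha .
\end{equation}
When $m=2$, take also $i=0$. Then \eqref{source}, \eqref{rho} and
$|u'|_2\lesssim\tau^{-1}$ give $\tau^{2+\alpha}|h|^2\lesssim\ep^2$. The
second inequality of Lemma~\ref{lem:av}, with $x=r'$ and $p=2+\alpha$,
yields
\begin{equation}\label{r2}
\tau^2|r'|^2\lesssim\ep^2\tau^{-\alpha}.
\end{equation}

For $m=1$, estimates \eqref{ladder}, \eqref{rho} and \eqref{r1} contain
statement (1). For $m=2$, the same three estimates and \eqref{r2}
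contain statement (2). \qed

\end{document}
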